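\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\dem}{dem}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb E}

\begin{document}
\title{Level functions and feasibility of sporadic task systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a sporadic task system with constrained deadlines and processors of speeds $w_1\ge\dots\ge w_m$, a polynomial-time approximation scheme is given for the least acceleration which makes the system feasible. For identical processors this improves the factor $2-1/m+\e$ to $1+\e$. The optimization over schedules is an infimum over rates submajorized by $w$, and it is evaluated by means of a level function. The tasks are then absorbed into the weight $w$, one time scale after another. The least number of unit-speed processors is also approximated within a constant factor, which answers a question of Im, Moseley, Pruhs and Stein.
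\end{abstract}
\maketitle

\section{Introduction}

This paper determines how closely the feasibility of a sporadic task system on several processors can be approximated in polynomial time. A sporadic task issues jobs at unpredictable moments, subject only to a minimal separation. A system of such tasks is feasible if each job sequence it can produce has a preemptive schedule meeting all deadlines. Testing this on several processors is one of the basic problems of real-time scheduling (see \cite{BP}).

The exact problem is decidable \cite{BM}, but it is coNP-hard already for one processor \cite{ER,EY}. One therefore tries to approximate the least speed at which the system is feasible. For one processor an approximation scheme is known \cite{AS}. For $m$ identical processors the best polynomial-time result known to us is the factor $2-1/m+\e$ of Bonifaci, Marchetti-Spaccamela and Stiller \cite{BMS}. Their test also certifies the earliest-deadline-first rule, for which the factor $2-1/m$ is sharp \cite{PSTW}. Here we test feasibility itself and obtain the factor $1+\e$, for any number of processors with arbitrary speeds. The exponent in the running time grows very quickly with $1/\e$, so the result is not a practical test.

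One may instead keep the speed and add processors. Im, Moseley, Pruhs and Stein \cite{IMPS} gave an online algorithm which needs $O(m\log\log m)$ processors for job sequences feasible on $m$. They left open whether there is a corresponding efficient feasibility test for task systems. We supply one by approximating the least number of processors within an absolute constant.

We express the known criterion for a fixed job sequence in the terms of Kami\'nska, Le\'snik and Raynaud \cite{KLR}. They evaluate the modular $\inf\{\int\varphi(f^*/|g|)|g|:g\prec w\}$ through Halperin's level function \cite{Ha}. The minimizer does not depend on $\varphi$, it exhausts the weight on each maximal level interval, and what remains after such an interval is the same problem for a shifted weight. In scheduling, the relation $g\prec w$ describes the rates that the processors can deliver. The criterion removes the optimization over schedules and leaves only the one over release times. We solve the latter by a recursion on shifted weights.

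Several other known ideas are used. The criterion for a fixed job sequence in section 2 is due to Horn \cite{Ho} and to Federgruen and Groenevelt \cite{FG}, and the minimizer there is a lexicographically optimal base in the sense of Fujishige \cite{Fu}. The criterion in terms of sets of times, and the enlargement of such sets, appear in \cite{CMS}. We also use the shifting method of \cite{HM}, a randomized counter in the spirit of \cite{Mo}, minimum mean cycles \cite{Ka}, and the compressions of extremal set theory.

Section 2 treats the level function of a job sequence. In section 3 the tasks are rounded and divided into bands. Section 4 contains Algorithm A and the approximation scheme for weights of bounded rank, which include identical processors. In section 5 we pass to arbitrary speeds and obtain the main result, Theorem \ref{main}. The number of processors is the subject of section 6.

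We now fix the notation. A \emph{task system} $\tau$ consists of $n$ triples $(C_i,D_i,P_i)$, given in binary. The \emph{work} $C_i$ is a positive rational, while the \emph{deadline} $D_i$ and the \emph{period} $P_i$ are integers with $0<D_i\le P_i$. A \emph{job} $j$ of task $i$, released at a real time $r$, has work $C_j=C_i$ and \emph{window} $I_j=[r,r+D_i)$. A \emph{job sequence} is a finite set $G$ of jobs. It is \emph{legal} if any two releases of task $i$ differ by at least $P_i$, for every $i$. Put
\[
C(G)=\sum_{j\in G}C_j,\qquad N_G=\sum_{j\in G}\chi_{I_j}.
\]

A \emph{weight} is a nonzero, non-increasing, right-continuous step function $w\ge0$ on $[0,\infty)$ with bounded support, and $W(x)=\int_0^xw$. Processors with rational speeds $w_1\ge\dots\ge w_m>0$ correspond to $w=\sum_kw_k\chi_{[k-1,k)}$. For a nonnegative vector $x$ we write $x\prec w$ if, for every $k$, any $k$ of its entries have sum at most $W(k)$.

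A \emph{schedule} is a family of measurable rates $x_j(t)\ge0$, vanishing outside $I_j$, with $x(t)\prec w$ for all $t$. By time sharing, this is equivalent to the usual model with preemption and migration. Job $j$ receives the service $g_j=\int x_j$, and $G$ is \emph{feasible at speed $s$} if some schedule has $sg_j\ge C_j$ for all $j$. The least speed at which all legal sequences are feasible is denoted by $s(\tau,w)$.

Throughout, $\e=1/q$, where $q\ge64$ is a power of two.

\section{The level function of a job sequence}

For a convex non-decreasing $\varphi:[0,\infty)\to[0,\infty)$ with $\varphi(0)=0$, consider the modular
\[
\mathcal P_{\varphi,w}(G)=\inf\sum_{j\in G}\varphi(C_j/g_j)\,g_j,
\]
the infimum being taken over schedules with all $g_j>0$. Define the \emph{capacity} of $G$ by
\[
\cp(G)=\cp_w(G)=\int W(N_G),
\]
and call $C(G)/\cp(G)$ the \emph{ratio} of a nonempty $G$.

\begin{proposition}\label{level}
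There is one schedule which attains $\mathcal P_{\varphi,w}(G)$ for every $\varphi$. For $\varphi(u)=(u-s)_+$ we have
\begin{equation}\label{minmax}
\mathcal P_{\varphi,w}(G)=\max_{H\subset G}\big(C(H)-s\cp(H)\big).
\end{equation}
Consequently $s(\tau,w)$ is the supremum of the ratios of legal sequences.
\end{proposition}

\begin{proof}
The service vectors form a polytope containing a positive vector. Let $g$ minimize $\sum C_j^2/g_j$ on it, and put $\lambda_j=C_j/g_j$ and $H_s=\{j:\lambda_j>s\}$. By first-order optimality, $g$ maximizes the linear function
\[
g'\mapsto\sum_j\lambda_j^2g'_j=\int_0^\infty2s\sum_{j\in H_s}g'_j\,ds.
\]
Every schedule satisfies $\sum_{j\in H}g'_j\le\cp(H)$. Order the jobs by decreasing $\lambda_j$, and at each time give the rate $W(k)-W(k-1)$ to the $k$-th job whose window contains that time. This schedule gives equality for all $H_s$ at once. Hence so does $g$, and
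\[
\sum_j(C_j-sg_j)_+=C(H_s)-s\cp(H_s),\qquad s\ge0.
\]
On the other hand, $C(H)-s\cp(H)\le\sum_j(C_j-sg'_j)_+$ for all $H$ and $g'$. This proves (\ref{minmax}), with $g$ optimal for every $s$. Any $\varphi$ is an integral of the functions $(u-s)_+$ with respect to a positive measure, so $g$ is optimal for $\varphi$. Finally, $G$ is feasible at speed $s$ exactly when (\ref{minmax}) vanishes, and subsets of legal sequences are legal.
\end{proof}

The numbers $\lambda_j$ play the role of the quotient $f^0/w$ in \cite{KLR}. By analogy with level intervals, call $G$ a \emph{level sequence} if none of its subsets has a larger ratio. Every nonempty sequence contains a level sequence whose ratio is at least as large.

\begin{lemma}\label{useful}
If $G$ is a level sequence with ratio $\rho$, then $C_j\ge\rho\int_{I_j}w(N_G)$ for all $j\in G$.
\end{lemma}

\begin{proof}
Since $C(G\setminus\{j\})\le\rho\cp(G\setminus\{j\})$, we have $C_j\ge\rho\int_{I_j}(W(N_G)-W(N_G-1))$. The integrand is at least $w(N_G)$.
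\end{proof}

For a finite union $T$ of bounded intervals and $0<\lambda<1$, let $T^\lambda$ be the union of all bounded open intervals $J$ with $|T\cap J|\ge\lambda|J|$. It contains $T$ up to finitely many points. The next lemma is standard.

\begin{lemma}\label{max}
We have $|T^\lambda|\le(2/\lambda-1)|T|$, and $|T^\lambda\cap I|\ge\min\{|I|,|T\cap I|/\lambda\}$ for every bounded interval $I$.
\end{lemma}

\begin{proof}
A compact subset of $T^\lambda$ is covered by finitely many of the intervals $J$, with no point in more than two of them. Summing $|J\setminus T|\le(1/\lambda-1)|J\cap T|$ gives the first bound. Now let $I$ be open and not contained in $T^\lambda$. Each component $J$ of $I\cap T^\lambda$ has an endpoint outside $T^\lambda$. Thus $|T\cap J|\le\lambda|J|$, since otherwise a slightly longer interval would put that endpoint in $T^\lambda$. Summing gives the second bound.
\end{proof}

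We shall also use that for $x>0$ and every measurable $T$,
\begin{equation}\label{cut}
\int\min\{N_G,x\}\le x|T|+\sum_{j\in G}|I_j\setminus T|,
\end{equation}
with equality for $T=\{N_G\ge x\}$.

By a \emph{test} we mean a procedure which correctly asserts either $s(\tau,w)\le1+20\e$ or $s(\tau,w)\ge1-20\e$. Polynomial-time tests for all $\e$ yield an approximation scheme. Indeed, put $s_0=\max_iC_i/(W(1)D_i)$. Since $N_G\le n$ for legal $G$, Proposition \ref{level} gives $s_0\le s(\tau,w)\le ns_0$. Divide all works by $s_0(1+\e)^k$ and apply the test for $k=0,1,\dots$ until the first assertion is made. This takes $O(q\log2n)$ tests and determines $s(\tau,w)$ within a factor $1+O(\e)$.

\section{Reduction to bands of synchronized tasks}

In this section and the next one $w$ has \emph{rank} $R$. This means that
\[
w=\sum_{r=1}^Ru_r\chi_{[x_{r-1},x_r)},\qquad0=x_0<\dots<x_R,
\]
where all the products $u_r(x_r-x_{r-1})$ have the same value $\theta$. Identical processors have rank one. With $u_{R+1}=0$ and $\delta_r=u_r-u_{r+1}\ge0$,
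\begin{equation}\label{sum}
W(x)=\sum_r\delta_r\min\{x,x_r\}.
\end{equation}
In complexity bounds $q$ and $R$ are constants. In constructing a test we may assume that
\begin{equation}\label{assume}
C_i\le W(1)D_i\ \text{ for all }i,\qquad\sum_{D_i\le t}C_i\le R\theta t\ \text{ for all }t>0.
\end{equation}
Otherwise a single job, or a simultaneous release, has ratio greater than one.

We shall apply the following device twice. Given $Q>1$, positive numbers $z_i$ and a \emph{shift} $a\in\{0,\dots,q-1\}$, discard the tasks with $\lfloor\log_Qz_i\rfloor\equiv a\pmod q$. The other tasks fall into the groups
\begin{equation}\label{shift}
Q^{e+1}\le z_i<Q^{e+q},\qquad e\equiv a\pmod q.
\end{equation}
For each sequence $G$, some shift discards work at most $\e C(G)$.

Here we take $z_i=D_i$ and the least power of two $Q\ge Rq^4$. The nonempty groups are called \emph{bands} and are numbered $1,\dots,B$ by increasing deadlines. If band $b$ has exponent $e$ in (\ref{shift}), put $h_b=\e Q^{e+1}$. Then $h_b$ divides $h_{b+1}$. Let $S_b$ be the sum of $C_i$ over the band. By (\ref{assume}),
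\begin{equation}\label{gap}
\sum_{c<b}S_c\le R\theta Q^e\le\e^3\theta h_b.
\end{equation}

For a task $i$ in band $b$, put $\bar P_i=\min\{P_i,qnD_i\}$. Let $d_i$ be the largest multiple of $h_b$ not exceeding $(1-2\e)D_i$, let $\pi_i$ be the largest power of two not exceeding $\e\bar P_i$, and let $\nu_i=\lfloor\bar P_i/\pi_i\rfloor$. Since $h_b\le\e D_i$, the number $h_b$ divides $\pi_i$, and
\begin{equation}\label{round}
q\le\nu_i<2q,\qquad(1-3\e)D_i\le d_i\le(1-2\e)\bar P_i\le(\nu_i-1)\pi_i.
\end{equation}
Put $\beta_i=C_i/d_i$. The \emph{type} of task $i$ consists of $b,d_i,\pi_i,\nu_i$ and the $R$ integers $\min\{q^2,\lfloor qu_r/\beta_i\rfloor\}$. We have $d_i/h_b=O(1)$ and $\pi_i/h_b=O(n)$. Hence each band contains only $O(\log2n)$ types.

A \emph{rounded job} of task $i$ has work $C_i$, a window of length $d_i$, and a release which is a multiple of $h_b$. A sequence of rounded jobs is \emph{weak} if the releases of each task $i$ differ by at least $(\nu_i-1)\pi_i$. It is \emph{strict} if they differ by at least $\nu_i\pi_i$ and, in addition, tasks of the same type have the same releases.

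\begin{lemma}\label{strict}
If $(1-10\e)s(\tau,w)>1$, then for some shift there is a strict sequence $G'$ with $\cp(G')<(1-5\e)C(G')$.
\end{lemma}

\begin{proof}
Take a legal $G$ with $\cp(G)<(1-10\e)C(G)$, and a shift which discards work at most $\e C(G)$. Round each remaining release up to a multiple of the appropriate $h_b$, and give the job the length $d_i$. The new window lies in the old one. Releases of task $i$ still differ by at least $\nu_i\pi_i$, because this number is a multiple of $h_b$ and is at most $P_i$. Passing to a subset, we get a level sequence of rounded jobs, again called $G$, with $\cp(G)<(1-9\e)C(G)$.

Put $T_r=\{N_G\ge x_r\}$, $T'_r=T_r^{1-\e}$, and
\[
y=\sum_r\delta_r(1-\chi_{T'_r}),\qquad Z=\sum_r\delta_rx_r|T'_r|.
\]
By (\ref{cut}) and (\ref{sum}), every sequence $H$ satisfies
\begin{equation}\label{price}
\cp(H)\le Z+\sum_{j\in H}\int_{I_j}y.
\end{equation}
The case of equality in (\ref{cut}) and Lemma \ref{max} give
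\begin{equation}\label{price2}
Z+\sum_{j\in G}\int_{I_j}y\le\frac{1+\e}{1-\e}\cp(G)<(1-6\e)C(G).
\end{equation}

The sets $T'_r$ decrease with $r$. Thus $y(t)=u_r$ for the first $r$ with $t\notin T'_r$, and $y(t)=0$ if there is no such $r$. Let $j\in G$ belong to task $i$. Lemma \ref{useful} gives $u_r|I_j\setminus T_r|\le C_i$. If $u_r\ge q\beta_i$, then $|I_j\setminus T_r|\le\e d_i$, so the interior of $I_j$ lies in $T'_r$. Therefore $y<q\beta_i$ a.e. on $I_j$. On this window the function $\lfloor qy/\beta_i\rfloor$ is consequently unchanged if $i$ is replaced by another task of the same type.

Define the score of a job $j$ of task $i$ as
\[
\sigma_j=1-6\e-\frac1{d_i}\int_{I_j}\e\lfloor qy/\beta_i\rfloor.
\]
Then
\[
(1-6\e)C_j-\int_{I_j}y\le C_j\sigma_j\le(1-5\e)C_j-\int_{I_j}y,
\]
and (\ref{price2}) yields $\sum_{j\in G}C_j\sigma_j>Z$. In each type, choose a task whose jobs have the largest total score, and let all tasks of that type copy its releases. Copying preserves scores, so the resulting strict sequence $G'$ satisfies $\sum_{j\in G'}C_j\sigma_j>Z$. Now (\ref{price}) gives the assertion.
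\end{proof}

\begin{lemma}\label{weak}
If a weak sequence has ratio greater than $1-7\e$, then $s(\tau,w)>1-11\e$.
\end{lemma}

\begin{proof}
Dilate time by $(1-3\e)^{-1}$, keeping the works. By (\ref{round}), releases of task $i$ now differ by at least $\bar P_i$ and its windows have length at least $D_i$. Shorten them to $D_i$. The ratio exceeds $1-10\e$. Work and capacity are additive over the components of the union of the windows, so we may assume that this union is one interval, of length $t$. The capacity is then at least $W(1)t$.

For each task with $\bar P_i<P_i$, delete all its jobs except the first. The sequence becomes legal, and by (\ref{assume}) the deleted work is at most $\sum_iC_it/(qnD_i)\le\e W(1)t$.
\end{proof}

\section{An algorithm for a weight of bounded rank}

Fix a shift. A \emph{pattern} of band $b$ is a periodic, possibly empty, family $X$ of rounded jobs of this band such that tasks of the same type have the same releases, and consecutive releases $t<t'$ of task $i$ satisfy
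\begin{equation}\label{rule}
\lfloor t'/\pi_i\rfloor-\lfloor t/\pi_i\rfloor\ge\nu_i.
\end{equation}
This condition follows from $t'-t\ge\nu_i\pi_i$, and it implies $t'-t\ge(\nu_i-1)\pi_i$. Let $f_X=\sum_{j\in X}(C_j/|I_j|)\chi_{I_j}$, and denote the mean value of a periodic function by $\langle\cdot\rangle$.

Divide each $[x_{r-1},x_r]$ into $q^2$ equal parts and call their endpoints \emph{nodes}. Between consecutive nodes $W$ increases by $\e^2\theta$.

\medskip
\textbf{Algorithm A.} Put $W_1=W$. For $b=1,\dots,B$ and each node $k$, compute
\begin{equation}\label{rec}
W_{b+1}(k)=\min_X\big\langle W_b(k+N_X)-f_X\big\rangle,
\end{equation}
where $X$ runs over the patterns of band $b$. Extend $W_{b+1}$ linearly between the nodes and as a constant beyond $x_R$. If $W_{b+1}(0)<0$, stop and \emph{reject}. If this never happens, \emph{accept}.
\medskip

By induction each $W_b$ is non-decreasing and concave. The empty pattern gives $W_{b+1}\le W_b$, so $W_b(0)=0$ until rejection.

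\begin{remark}\rm
By (\ref{minmax}), the difference $W_b(k)-W_{b+1}(k)$ is the largest value per unit time of the modular of band $b$, for $\varphi(u)=(u-1)_+$ and the shifted weight $W_b'(k+\cdot)$. One may view $W'_{b+1}$ as the speeds which the first $b$ bands leave to longer jobs. General decreasing weights thus arise even when the processors are identical.
\end{remark}

\begin{lemma}\label{time}
The minima in (\ref{rec}) are attained, and Algorithm A runs in polynomial time.
\end{lemma}

\begin{proof}
Describe a pattern at a time $t\in h_b\mathbb Z$ by a state. The state contains the residue of $t$ modulo the largest $\pi_i$ in the band. For each type it also contains the remaining length of the current window and the number $\min\{\nu_i,\lfloor t/\pi_i\rfloor-\lfloor t_i/\pi_i\rfloor\}$, where $t_i$ is the last release before $t$. If there is no such release, this number is $\nu_i$.

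There are $O(n)$ residues and $O(1)$ possibilities for each of the $O(\log2n)$ types. Hence the number of states is polynomial in $n$.

A transition from $t$ to $t+h_b$ chooses the types to be released at $t$, among those allowed by (\ref{rule}). Its cost is the value of $W_b(k+N_X)-f_X$ on $[t,t+h_b)$. Patterns correspond to closed walks in this graph. So (\ref{rec}) is a minimum cycle mean, which is computable in polynomial time \cite{Ka}.

There are at most $n$ bands and $O(1)$ nodes. Each stage multiplies a common denominator of the values only by cycle lengths and by numbers of polynomial bit length determined by the input. All numbers therefore have polynomial bit length.
\end{proof}

Formula (\ref{rec}) treats the number $k$ of longer jobs as constant in time. In an actual sequence it is not constant, and each of its jumps will cost a few jobs of every shorter task. We reduce the number of jumps by rounding at random.

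For consecutive nodes $k<k'$, a point $x\in[k,k')$ and $\xi\in[0,1)$, put $[x]_\xi=k'$ if $\xi<(x-k)/(k'-k)$, and $[x]_\xi=k$ otherwise. For $x\ge x_R$ put $[x]_\xi=x_R$.

Let $\xi_1,\dots,\xi_B$ be independent and uniform on $[0,1)$. For each $b$, let $G_b$ be a weak sequence of band $b$ which depends only on $\xi_{b+1},\dots,\xi_B$ and has finitely many possible values. Write $N_b=N_{G_b}$ and $G=\bigcup_bG_b$, and define step functions of time by
\[
k_B=0,\qquad k_{b-1}=[k_b+N_b]_{\xi_b}.
\]
Let $J_b$ be the number of jumps of $k_b$. Since $W_b$ is linear between nodes and constant beyond $x_R$,
\begin{equation}\label{mean}
\E\,W_b(k_{b-1}(t))=\E\,W_b(k_b(t)+N_b(t)).
\end{equation}

\begin{lemma}\label{counter}
With this notation,
\begin{enumerate}
\item[(i)] $\sum_bS_bJ_b\le2\e\int W(k_0)$;
\item[(ii)] $\E\cp(G)\le(1+\e)\,\E\int W(k_0)$;
\item[(iii)] if $G$ is not random, then $\E\int W(k_0)\le\cp(G)$.
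\end{enumerate}
\end{lemma}

\begin{proof}
(i) The functions $k_{b-1}\ge k_b$ are constant on each interval $[lh_b,(l+1)h_b)$, $l\in\mathbb Z$. A jump of $k_{b-1}$ which is not a jump of $k_b$ is an endpoint of such an interval on which $k_{b-1}>k_b$. On that interval $W(k_{b-1})-W(k_b)\ge\e^2\theta$. Hence
\[
J_c\le\sum_{b>c}\frac{2}{\e^2\theta h_b}\int\big(W(k_{b-1})-W(k_b)\big).
\]
Multiply by $S_c$, sum over $c$, and apply (\ref{gap}). The resulting sum telescopes.

(ii) Fix a time $t$ and one of the points $x=x_r$. Put
\[
Z_b=\min\{k_b(t),x\},\qquad a_b=\min\{N_b(t),x-Z_b\},\qquad M=Z_0-\sum_ba_b.
\]
Since $x$ is a node, $Z_{b-1}=[Z_b+a_b]_{\xi_b}$. The point $Z_b$ is a node, and consecutive nodes in $[0,x]$ are at most $\e^2x$ apart. So, conditionally on $\xi_{b+1},\dots,\xi_B$, the difference $Z_{b-1}-Z_b-a_b$ has mean zero and variance at most $\e^2xa_b$. These martingale differences sum to $M$. Thus $\E\sum_ba_b=\E Z_0$ and $\E M^2\le\e^2x\,\E Z_0$.

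If $Z_0<x$, then $a_b=N_b(t)$ for all $b$. If $Z_0=x$, then $x=\sum_ba_b+M$. By the Cauchy--Schwarz inequality and $\mathbb P(Z_0=x)\le\E Z_0/x$,
\[
\E\min\{N_G(t),x\}\le\E Z_0+\big(\mathbb P(Z_0=x)\,\E M^2\big)^{1/2}\le(1+\e)\,\E Z_0.
\]
Now use (\ref{sum}) and integrate over $t$.

(iii) We have $\E k_0(t)\le N_G(t)$, and $W$ is concave and non-decreasing.
\end{proof}

\begin{proposition}\label{accept}
If Algorithm A accepts, then $C(G)\le(1+4\e)\cp(G)$ for every strict sequence $G$.
\end{proposition}

\begin{proof}
Let $G_b$ be the part of $G$ in band $b$. We claim that
\begin{equation}\label{lower}
\int W_b(k_b+N_b)-C(G_b)\ge\int W_{b+1}(k_b)-2S_bJ_b.
\end{equation}
Delete from $G_b$ the jobs whose windows contain a jump of $k_b$ in their interior. Then, in each bounded maximal interval of constancy of $k_b$, delete the last remaining job of each task. The deleted work is at most $2S_bJ_b$, and the integral on the left does not increase. It is enough to prove (\ref{lower}) without the error term for the remaining jobs, on each interval of constancy.

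Consider a bounded interval of length $L$ on which $k_b=k$, and repeat its jobs with period $L$. Let $t_1<\dots<t_l$ be the releases of task $i$ there before the second deletion. If $l\ge2$, then
\[
t_1+L-t_{l-1}\ge t_l-t_{l-1}\ge\nu_i\pi_i.
\]
Also $L$ is a multiple of $h_b$. We have therefore obtained a pattern, and (\ref{rec}) gives the required inequality.

On an unbounded interval $k_b=0$. Repeating its finitely many jobs with a sufficiently long period gives a pattern. Since $W_b(0)=W_{b+1}(0)=0$, formula (\ref{rec}) applies again. This proves (\ref{lower}).

Take expectations in (\ref{lower}) and sum over $b$, using (\ref{mean}) and $W_{B+1}(0)=0$. By Lemma \ref{counter}(i) and (iii),
\[
C(G)\le\E\int W(k_0)+2\,\E\sum_bS_bJ_b\le(1+4\e)\cp(G).\qedhere
\]
\end{proof}

\begin{proposition}\label{reject}
If Algorithm A rejects, then some weak sequence has ratio greater than $1-7\e$.
\end{proposition}

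\begin{proof}
Omitting the later bands, assume that rejection occurs at band $B$. Thus $W_{B+1}(0)<0$, while $W_b(0)=0$ for $b\le B$. A sufficiently long finite part $G_B$ of a pattern attaining $W_{B+1}(0)$ satisfies
\begin{equation}\label{top}
\int W_B(N_B)-C(G_B)<0.
\end{equation}

We construct $G_{B-1},\dots,G_1$ in this order. Once $k_b$ is known, consider each bounded maximal interval $I$ on which it has a constant value $k$, and take a pattern attaining $W_{b+1}(k)$. By averaging, one of its translates $X$ by a multiple of $h_b$ satisfies
\[
\int_I\big(W_b(k+N_X)-f_X\big)\le|I|\,W_{b+1}(k).
\]
Choose it by a fixed rule. Keep the jobs of $X$ whose windows lie in $I$, except the last such job of each task. Their work is at least $\int_If_X-3S_b$.

Let $G_b$ consist of all the jobs kept. Each kept release of task $i$ precedes the end of its interval $I$ by at least $(\nu_i-1)\pi_i$, so $G_b$ is weak. Moreover,
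\[
\int W_b(k_b+N_b)-C(G_b)\le\int W_{b+1}(k_b)+3S_bJ_b.
\]
Take expectations and add these inequalities to (\ref{top}). By (\ref{mean}) and Lemma \ref{counter}(i) and (ii),
\[
\E\,C(G)>(1-6\e)\,\E\int W(k_0)\ge(1-7\e)\,\E\cp(G).
\]
Some outcome is therefore the required sequence.
\end{proof}

\begin{theorem}\label{rank}
For fixed $R$ and $\eta>0$, the number $s(\tau,w)$ can be approximated within a factor $1+\eta$ in polynomial time for all weights of rank at most $R$.
\end{theorem}

\begin{proof}
Check (\ref{assume}) and run Algorithm A for all $q$ shifts. If one run rejects, then $s(\tau,w)>1-11\e$ by Proposition \ref{reject} and Lemma \ref{weak}. If all runs accept, then Proposition \ref{accept} excludes the sequence of Lemma \ref{strict}, because $(1+4\e)(1-5\e)<1$. Hence $s(\tau,w)\le(1-10\e)^{-1}\le1+20\e$. By Lemma \ref{time} this is a polynomial-time test.
\end{proof}

\section{Arbitrary decreasing weights}

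We now cut a general weight into consecutive parts, each serving one group of tasks. Put $\alpha_i=C_i/D_i$. In constructing a test we may assume $\alpha_i\le w(0)$, so that
\[
\Lambda_i=\int_{\{w\ge\alpha_i\}}w>0.
\]
This is the total speed of the processors which are fast enough for task $i$.

Form the groups (\ref{shift}) with $z_i=\Lambda_i$ and $Q=q^6$. For a nonempty group $\gamma$ with exponent $e$, put $\theta=q^3Q^e$ and $\theta'=Q^q\theta$. Then
\begin{equation}\label{range}
q^3\theta\le\Lambda_i<\e^3\theta',\qquad i\in\gamma.
\end{equation}
Divide the part of the support of $w$ on which $\theta\le W<\theta'$ into consecutive intervals, on each of which $w$ has integral $\theta$. Omit the last interval if it is incomplete. Average $w$ on each interval and translate the result to the origin. This gives a weight $v=v_\gamma$ of rank less than $Q^q$.

Its primitive $V$ satisfies, for $x\ge0$ and $i\in\gamma$,
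\begin{equation}\label{V}
V(x)\ge\min\{W(x),\theta'\}-2\theta,\qquad v(x)<\alpha_i\ \Longrightarrow\ V(x)\ge\Lambda_i-2\theta.
\end{equation}
For the first inequality, removing the initial part of $w$ loses at most $\theta$. Averaging, or omitting the incomplete interval, loses at most another $\theta$. For the second, the intervals contained in $\{w\ge\alpha_i\}$ have averages at least $\alpha_i$ and carry an integral at least $\Lambda_i-2\theta$.

Let $\bar s$ be the maximum of $s(\gamma,v_\gamma)$ over all shifts and groups.

\begin{lemma}\label{split}
We have $(1-\e)s(\tau,w)\le\bar s$. If $s(\tau,w)\le1-\e$, then $\bar s\le1+2\e$.
\end{lemma}

\begin{proof}
For a fixed shift, the groups use disjoint parts of the support of $w$. By concavity, $V_\gamma(x)$ is at most the integral of $w$ over a subinterval of length at most $x$ of the part used by $\gamma$. Hence $\sum_\gamma V_\gamma(x_\gamma)\le W(\sum_\gamma x_\gamma)$. Given a legal $G$, choose a shift which discards work at most $\e C(G)$, and let $G_\gamma$ be the part of $G$ in group $\gamma$. Then
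\[
(1-\e)C(G)\le\bar s\sum_\gamma\cp_{v_\gamma}(G_\gamma)\le\bar s\cp_w(G),
\]
which proves the first assertion.

Suppose that $s(\tau,w)\le1-\e$, but that a group $\gamma$ has a legal sequence $G$ of ratio greater than $1+2\e$ with respect to $v$. We may take $G$ to be a level sequence for $v$. Write $N=N_G$ and $U=\{N>0\}$.

By Lemma \ref{useful}, the inequality $v(N)<\alpha_i$ holds on at least an $\e$ fraction of each window of task $i$. Put $A=\{V(N)\ge(q^3-2)\theta\}$. By (\ref{range}) and (\ref{V}), the set $A^\e$ contains the interiors of all windows. Lemma \ref{max} gives
\[
2\theta|U|\le4q\theta|A|\le\frac{4q}{q^3-2}\cp_v(G)\le\e\cp_v(G).
\]
Therefore, by (\ref{V}),
\begin{equation}\label{contra}
\int\min\{W(N),\theta'\}\le(1+\e)\cp_v(G)<C(G).
\end{equation}

Let $\alpha$ be the least $\alpha_i$ in the group and let $\Lambda$ be the corresponding $\Lambda_i$. Then $W(x)\le\Lambda+\alpha x$. Put $T=\{W(N)>\theta'\}$. Let $G'$ consist of the jobs with $|I_j\cap T|\ge\e|I_j|$, and let $G''=G\setminus G'$. Since $|T^\e|\le2q|T|$ and $s(\tau,w)\le1-\e$,
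\begin{align*}
C(G')&\le(1-\e)\big(2q\Lambda|T|+C(G')\big),\\
C(G'')&\le(1-\e)\Big(\int_{\mathbb R\setminus T}W(N)+\Lambda|T|+\e C(G'')\Big).
\end{align*}
It follows that
\[
C(G)\le\int_{\mathbb R\setminus T}W(N)+(2q^2+1)\Lambda|T|.
\]
By (\ref{range}) we have $(2q^2+1)\Lambda\le\theta'$, and this contradicts (\ref{contra}).
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
For every $\eta>0$ there is a deterministic polynomial-time algorithm which, given a task system $\tau$ with $D_i\le P_i$ and speeds $w_1\ge\dots\ge w_m>0$, computes a number $\tilde s$ such that
\[
s(\tau,w)\le\tilde s\le(1+\eta)s(\tau,w).
\]
\end{theorem}

\begin{proof}
There are at most $qn$ pairs $(\gamma,v_\gamma)$, and their ranks are bounded in terms of $q$. By Theorem \ref{rank} we compute $s'$ with $\bar s\le s'\le(1+\e)\bar s$. If $s'>(1+\e)(1+2\e)$, then Lemma \ref{split} gives $s(\tau,w)>1-\e$. Otherwise it gives $s(\tau,w)\le s'/(1-\e)\le1+20\e$. Thus we have a polynomial-time test for every $\e$, and the theorem follows as explained in section 2.
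\end{proof}

\section{The number of processors}

We finish with identical processors of speed one. Assume $C_i\le D_i$, since otherwise no number of them suffices. Let $m(\tau)\le n$ be the least number on which $\tau$ is feasible. The \emph{laxity} of a job is $\ell_j=|I_j|-C_j$. Put
\[
\dem_G(T)=\sum_{j\in G}\big(|T\cap I_j|-\ell_j\big)_+.
\]
For $w=\chi_{[0,m)}$ and $\varphi(u)=(u-1)_+$, formulas (\ref{minmax}) and (\ref{cut}) give
\begin{equation}\label{two}
\mathcal P_{\varphi,w}(G)=\max_{H\subset G}\Big(\int(N_H-m)_+-\sum_{j\in H}\ell_j\Big)=\max_T\big(\dem_G(T)-m|T|\big).
\end{equation}
The last maximum is taken over sets of finite measure and is attained at a finite union of intervals. So $G$ is feasible on $m$ processors exactly when $\dem_G(T)\le m|T|$ for all $T$.

Call a task \emph{tight} if $C_i>D_i/2$, and \emph{loose} otherwise. For a tight task we now let $d_i$ be the largest power of two not exceeding $D_i$, and $\pi_i$ the least power of two not smaller than $P_i$. Put $2^A=\max\pi_i$. The dyadic intervals of length $\pi_i$ are the \emph{blocks} of task $i$.

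A \emph{dyadic sequence} has, for every tight task $i$, one job in each of its blocks in $[0,2^A)$. This job has laxity $(D_i-C_i)/3$, and its window is a dyadic interval of length $d_i$. Let $G^\star$ be the dyadic sequence in which every window starts at the beginning of its block. Denote by $m^\star$ the least number of processors for $G^\star$, with $m^\star=0$ if there are no tight tasks. The next lemma shows that $G^\star$ maximizes the modular (\ref{two}) among dyadic sequences, for all $m$ at once.

\begin{lemma}\label{compress}
For every dyadic sequence $G$ and measurable $T\subset[0,2^A)$ there is a set $T'$ with $|T'|=|T|$ and $\dem_G(T)\le\dem_{G^\star}(T')$.
\end{lemma}

\begin{proof}
We modify $G$ and $T$ in stages $a=0,\dots,A-1$. Before stage $a$, each window of task $i$ starts at a multiple of $\min\{2^a,\pi_i\}$. In every dyadic interval of length $2^{a+1}$, identify the two halves by translation. Replace the two parts of $T$ by their union on the left and their intersection on the right. This preserves $|T|$. There are three kinds of tasks.

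If $d_i>2^a$, the measure of $T$ in each window is unchanged.

If $d_i\le2^a<\pi_i$, the interval contains at most one window of the task, at the beginning of one half. Move it to the beginning of the left half. The measure of $T$ in it does not decrease.

If $\pi_i\le2^a$, the windows occur in pairs, at equal positions in the two halves. For each pair, the two measures keep their sum and their maximum does not decrease. By convexity, the demand of the pair does not decrease.

After the last stage the sequence is $G^\star$.
\end{proof}

\begin{lemma}\label{dp}
The number $m^\star$ is computable in polynomial time.
\end{lemma}

\begin{proof}
For each $m\le n$ we evaluate the first maximum in (\ref{two}). Consider a dyadic interval of length $2^a$, and let $p\le A$ be maximal such that $2^p$ divides its left endpoint. The jobs of $G^\star$ with this window come from the tasks with $d_i=2^a$ and $\pi_i\le2^p$. Let $L(a,p,u)$ be the sum of the $u$ smallest laxities among them.

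Let $F(a,p,k)$ be the largest contribution of this interval when $k$ jobs with longer windows containing it have been put in $H$. Then
\[
F(a,p,k)=\max_u\big\{F(a-1,p,k+u)+F(a-1,a-1,k+u)-L(a,p,u)\big\},
\]
where for $a=0$ the first two terms are replaced by $(k+u-m)_+$. Only states with $k\le n$ occur. The sequence $G^\star$ is feasible exactly when $F(A,A,0)=0$.
\end{proof}

\begin{theorem}\label{machines}
An integer $M$ with $m(\tau)\le M\le96\,m(\tau)$ can be computed in polynomial time.
\end{theorem}

\begin{proof}
With both sums taken over the loose tasks, put
\[
\lambda=\sum_i\frac{C_i}{P_i}+\max_{t>0}\frac1t\sum_{D_i\le t}C_i,\qquad M=9m^\star+\lceil3\lambda\rceil.
\]

We first bound $M$ from above. Periodic and simultaneous releases show that each of the two terms of $\lambda$ is at most $m(\tau)$. Let $G$ be the legal sequence of tight tasks with the same releases as $G^\star$, and let $T$ be a finite union of intervals. Suppose a job of $G^\star$ from task $i$ has demand $u>0$ on $T$. By Lemma \ref{max}, the corresponding job of $G$ has demand at least $\min\{C_i,3u\}\ge u/2$ on $T^{1/3}$. Hence
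\[
\dem_{G^\star}(T)\le2\,m(\tau)|T^{1/3}|\le10\,m(\tau)|T|.
\]
Thus $m^\star\le10\,m(\tau)$ and $M\le96\,m(\tau)$.

Conversely, let $G$ be any legal sequence. A loose job with positive demand on $T$ has the interior of its window in $T^{1/2}$. A component of $T^{1/2}$ of length $t$ contains at most $1+t/P_i$ such windows of task $i$, and none if $D_i>t$. So the loose jobs have total demand at most $\lambda|T^{1/2}|\le3\lambda|T|$.

The window $I_j$ of a job of a tight task $i$ meets at most three dyadic intervals of length $d_i$. For one of them, say $J$,
\[
\big(|T\cap I_j|-\ell_j\big)_+\le3\big(|T\cap J|-\ell_j/3\big)_+.
\]
Each block meets at most three windows of the task, since $\pi_i+D_i<3P_i$. In each block choose the dyadic interval of length $d_i$ containing the most of $T$, and apply Lemma \ref{compress} on every dyadic interval of length $2^A$. This bounds the demand of the tight jobs by $9m^\star|T|$. Altogether $\dem_G(T)\le M|T|$, and so $m(\tau)\le M$.
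\end{proof}

Theorem \ref{machines} gives the test asked for in \cite{IMPS}.

\begin{corollary}
There is a polynomial-time algorithm which, given $\tau$ and $m$, correctly asserts one of the following: some legal sequence is infeasible on $m$ unit-speed processors, or the online algorithm of \cite{IMPS} schedules all legal sequences on $O(m\log\log(m+2))$ unit-speed processors.
\end{corollary}

\begin{proof}
If $M>96m$, then $m(\tau)>m$. Otherwise every legal sequence is feasible on $96m$ processors, and the bound of \cite{IMPS} quoted in the introduction applies.
\end{proof}

\end{document}
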